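# The Trace Anomaly and the Nonlinear Fate of Cosmological Horizon Modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective action of the trace anomaly contains two auxiliary scalar fields. Their linear fluctuations in de Sitter space, the cosmological horizon modes, have been proposed to trigger a phase transition and to make the vacuum energy depend on boundary conditions. We study the full nonlinear field equations of this action. We prove that their Cauchy problem is well posed, without symmetry or order reduction, wherever the field-dependent coefficient $W$ of the squared Weyl tensor is nonzero. Apart from borderline values of the couplings, de Sitter space is nonlinearly stable if and only if the scalar curvature mode has positive squared mass and $W$ is initially positive. In that case every small smooth perturbation decays, the stress tensor stays bounded across the horizon, and the vacuum energy returns to a value independent of the data. If $W$ is initially negative, arbitrarily small perturbations produce a curvature singularity in finite time.

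## I. Vacuum Energy and the Stability of de Sitter Space

In classical General Relativity a positive cosmological term makes the universe forget its initial state. Wald proved this for homogeneous cosmologies [1], and Friedrich for small perturbations of de Sitter space without symmetry [2]. Ringström extended the result to scalar matter, with data given only on a region of horizon size [3]. The late-time curvature in these theorems is fixed by the constants in the Lagrangian.

It is not obvious that this survives the coupling to quantum matter, whose stress tensor depends on its state. Mottola [4] has argued that it does not. He adds to Einstein's theory the effective action of the trace anomaly [5,6], in which two scalar fields $\varphi,\psi$ carry information about the state. In linear response around de Sitter space these fields give rise to *cosmological horizon modes* [4,7]. One of them, $u=(1-H^2r^2)^{-1}$, has a stress tensor that diverges on the horizon. This led to the suggestion that backreaction drives a phase transition there, and that boundary conditions at the horizon set the vacuum energy.

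Linear response cannot settle that question, and the stability results known to me are either linear or restricted by symmetry. Isotropic perturbations were treated in [8,9], linear tensor modes in [10], and homogeneous anisotropies in theories with constant couplings in [11]. Fröb, Papadopoulos, Roura and Verdaguer [12] proved linear stability for the exact stress tensor of conformal matter, after order reduction. Cusin, Salles and Shapiro [13] noticed that the auxiliary fields drive the Weyl-squared coefficient through zero. Treating that coefficient as slowly varying, they found a linear tachyonic instability beyond the crossing.

Even the initial value problem has lacked a general treatment. Noakes [14] proved well-posedness for quadratic gravity with constant couplings. Figueras, Held and Kovács [15] treat higher derivative vacuum theories by adding tuned regulating terms. With the anomaly included, there is a theorem for conformally static spacetimes [16], and there are numerical evolutions in spherical symmetry [17].

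This paper treats the unmodified nonlinear equations. Section III finds the unstable cases among homogeneous solutions. Sections IV and V solve the Cauchy problem and show that the horizon modes have nonlinear completions. Section VI proves stability, without symmetry, in the remaining case.

## II. The Anomaly Action and Its de Sitter Solution

We use signature $(-+++)$, $\hbar=c=1$ and $M^2=1/8\pi G$. Let $F$ be the squared Weyl tensor, $E$ the Euler density, $Q=E-\frac23\Box R$, and

$$\Delta_4=\Box^2+\nabla_\mu\left(2R^{\mu\nu}-\tfrac23Rg^{\mu\nu}\right)\nabla_\nu .$$

The action is that of [4] without external gauge fields, together with the two local curvature-squared terms:

$$S=\int\!\sqrt{-g}\left[\tfrac{M^2}{2}(R-2\Lambda)+\alpha F+\beta R^2\right]+\tfrac{b'}{2}I[g,\varphi]+\tfrac b2\int\!\sqrt{-g}\,(F\varphi+Q\psi-2\varphi\Delta_4\psi),\tag{2.1}$$

$$I[g,\varphi]=\int\!\sqrt{-g}\,(Q\varphi-\varphi\Delta_4\varphi).$$

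The anomaly coefficients satisfy $b>0$ and $b'<0$. Two combinations govern what follows:

$$W=\alpha+\tfrac b2\varphi,\qquad \gamma=9\beta+\tfrac{b'}2 .\tag{2.2}$$

We assume $\gamma\ne0$ throughout.

Under $g\to e^{\Omega}g$ the densities $\sqrt{-g}F$ and $\sqrt{-g}\Delta_4$ are invariant, and $\sqrt{-g}Q\to\sqrt{-g}(Q+2\Delta_4\Omega)$ [5]. The scalar equations and the trace of the metric equation are therefore

$$\Delta_4\varphi=\tfrac12Q,\qquad \Delta_4\psi=\tfrac12F,\qquad \tfrac43\gamma\,\Box R=M^2(R-4\Lambda)+b'E+bF .\tag{2.3}$$

The de Sitter solution with Bunch–Davies stress tensor is [6,7]

$$ds^2=-dt^2+e^{2Ht}d\vec x^{\,2},\qquad \varphi=\varphi_0+2Ht,\qquad\psi=0,\qquad M^2(\Lambda-3H^2)=6b'H^4 .\tag{2.4}$$

On it $W=W_0+bHt$, so the background equations are not autonomous. From now on we choose units with $H=1$, and define

$$m^2=\frac{3(M^2+4b')}{4\gamma},\qquad \mu=M^2+48\beta+\tfrac{20}3b' .\tag{2.5}$$

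## III. Homogeneous Cosmologies and a Finite Time Singularity

Consider first the metrics

$$ds^2=-d\tau^2+a^2\left[e^{2\chi}(dx^2+dy^2)+e^{-4\chi}dz^2\right],$$

with all fields depending only on $\tau$. Write $\mathcal H=\dot a/a$, $\sigma=\dot\chi$, $\Phi=\ddot\varphi+3\mathcal H\dot\varphi$, $\Psi=\ddot\psi+3\mathcal H\dot\psi$, and

$$\omega=\dot\sigma+\mathcal H\sigma-2\sigma^2,\qquad \Pi=(\mathcal H+\sigma)^2(\mathcal H-2\sigma),\qquad \rho=2\mathcal H^2-2\dot{\mathcal H}-8\sigma^2 .$$

Then $R=6\dot{\mathcal H}+12\mathcal H^2+6\sigma^2$, $F=12\omega^2$ and $a^3E=8\,\partial_\tau(a^3\Pi)$. Equations (2.3) become

$$\begin{aligned}
\partial_\tau\!\left[a^3\left(\dot\Phi+\rho\dot\varphi-4\Pi-\tfrac13\dot R\right)\right]&=0,\\
\partial_\tau\!\left[a^3\left(\dot\Psi+\rho\dot\psi\right)\right]&=6a^3\omega^2,\\
\partial_\tau\!\left[a^3\left(\tfrac43\gamma\dot R+8b'\Pi\right)\right]&=-a^3\left[M^2(R-4\Lambda)+12b\,\omega^2\right].
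\end{aligned}\tag{3.1}$$

After integration by parts the Lagrangian is $a^3(12W\omega^2+\ell)$, where

$$\begin{aligned}\ell={}&\tfrac{M^2}2(R-2\Lambda)+\beta R^2+\tfrac{b'}2\left(\rho\dot\varphi^2-\Phi^2-8\Pi\dot\varphi+\tfrac23R\Phi\right)\\&+\tfrac b2\left(2\rho\dot\varphi\dot\psi-2\Phi\Psi-8\Pi\dot\psi+\tfrac23R\Psi\right).\end{aligned}$$

The momentum conjugate to $\chi$ is conserved. With $Y=W\omega$ and a constant $p$, this gives

$$\dot\sigma=\frac YW-\mathcal H\sigma+2\sigma^2,\qquad \dot Y=-(2\mathcal H+4\sigma)Y+\tfrac14\mathcal M\sigma-\frac p{a^3}.\tag{3.2}$$

Here $\mathcal M$ is defined by $\partial\ell/\partial\sigma=6\sigma\mathcal M$:

$$\mathcal M=M^2+4\beta R+\tfrac{b'}3\left[12\dot\varphi(\mathcal H+\sigma)-4\dot\varphi^2+2\Phi\right]+\tfrac b3\left[12\dot\psi(\mathcal H+\sigma)-8\dot\varphi\dot\psi+2\Psi\right].$$

It equals $\mu$ on the background.

One equation remains, the Hamiltonian constraint $\mathcal C=0$. Conservation gives $\partial_\tau(a^4\mathcal C)=0$, so it need only be imposed at one time. For $\sigma=\psi=0$ and $\varphi=\varphi_0+2\ln a$ it is Starobinsky's equation [8],

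$$M^2(3\mathcal H^2-\Lambda)+6b'\mathcal H^4+\tfrac\gamma9\left(12\mathcal H\dot R+12\mathcal H^2R-R^2\right)=0 .\tag{3.3}$$

Now linearize about (2.4), writing $\partial=\partial_\tau$:

$$\begin{aligned}
(\partial^2+3\partial+m^2)\,\delta R&=0,\qquad (\partial+4)\,\delta\mathcal H=\tfrac16\delta R,\\
(\partial+1)(\partial+2)(\partial+3)\,\delta\dot\varphi&=\text{terms linear in }\delta\mathcal H,\ \delta R,\ \delta\dot R,\\
(\partial+1)(\partial+2)(\partial+3)\,\dot\psi&=0,\\
(\partial+3)\left[(\partial+2)W(\partial+1)-\tfrac\mu4\right]\sigma&=0 .
\end{aligned}\tag{3.4}$$

By rotational invariance the same system holds for a general Bianchi I metric, with $\sigma$ replaced by the tracefree shear matrix.

For $m^2<0$, de Sitter space is a saddle point of the autonomous equation (3.3), and hence nonlinearly unstable. This is known [8,9]. A second obstruction comes from the factor $1/W$ in (3.2).

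**Theorem 1.** *Let $W_0<0$. There are exact solutions, with data at $\tau=0$ arbitrarily close to (2.4), for which $F\ge c\,(\tau_*-\tau)^{-2}$ as $\tau\uparrow\tau_*$, with $c>0$. The time $\tau_*$ can be taken arbitrarily close to $\tau_0=|W_0|/b$.*

*Proof.* Fix a small $r>0$. At $\tau_1=\tau_0-r$ set $Y=\lambda>0$ and $\sigma=p=0$. The differential of $\mathcal C$ at (2.4) is nonzero by (3.3), and by rotational invariance it has no component along the shear variables. We can therefore solve $\mathcal C=0$ with the other variables within $O(\lambda^2)$ of their background values. The equations are regular while $W\neq0$, so the data at $\tau=0$ tend to (2.4) as $\lambda\to0$.

For $\tau\ge\tau_1$ put $L=1+|\ln|W||$. Consider the largest interval on which $W<0$ and

$$|Y|\le2\lambda,\qquad |\mathcal H-1|+|\dot\varphi-2|+|\dot\psi|\le\tfrac12,\qquad |\sigma|+|R-12|+|\Phi-6|+|\Psi|\le L .\tag{3.5}$$

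There $\frac34b\le\dot W\le\frac54b$. The interval thus has length $O(r)$, and

$$\int L^k\,d\tau\le Cr|\ln r|^k,\qquad\int\frac{d\tau}{|W|}\le CL,\qquad\int\frac{d\tau}{W^2}\le\frac C{|W|}.$$

The constants are independent of $r$ once $\lambda$ is small enough.

The definitions give $\dot{\mathcal H},\ddot\varphi,\ddot\psi,\rho=O(L^2)$ and $\Pi=O(L^3)$. Integrating (3.1) once gives $\dot R,\dot\Phi,\dot\Psi=O(L^3+\lambda^2/|W|)$. So the second sum in (3.5) is $O(r|\ln r|^2)$, and $R,\Phi,\Psi$ change by $O(r|\ln r|^3+\lambda^2L)$.

Equation (3.2) reads $\dot\sigma=Y/W+O(L)\sigma$, and Gronwall's inequality gives $|\sigma|\le C\lambda L$. Since $\mathcal M=O(L)$, it follows that $\dot Y=O(\lambda L^2)$ and $|Y-\lambda|\le C\lambda r|\ln r|^2$.

Taking first $r$ and then $\lambda$ small improves every inequality in (3.5). The solution therefore continues until $W$ reaches zero, at $\tau_*=\tau_0+O(r)$, with $Y\ge\lambda/2$. Since $F=12Y^2/W^2$, the claim follows. ∎

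The sign change found in [13] thus produces a true singularity of the nonlinear equations.

For $W_0>0$ there is no crossing. With $p=0$, $z=W/b$ and $\sigma=e^{-\tau}f(z)$, the linear shear equation is Kummer's equation, $zf''+(z+1)f'=(\mu/4b)f$. It has a solution with

$$\sigma\sim\tau^{\mu/4b}\,e^{-\tau},\qquad\tau\to\infty .\tag{3.6}$$

The tachyonic growth is therefore only a transient, although a very large one when $\mu\gg b$.

## IV. The Cauchy Problem in a Dynamical Conformal Frame

The reduction to wave equations used for quadratic gravity [14] does not apply directly. The equation for the Ricci tensor contains $\nabla_\mu\nabla_\nu R$, while the anomaly puts the square of the Riemann tensor into the equation for $\Box R$. The usual energy estimate then loses a derivative. We remove the loss by evolving a conformally related metric, whose conformal factor is chosen to cancel the offending term.

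Call a smooth triple $(g,\varphi,\psi)$, defined near a spacelike hypersurface $\Sigma$, a *datum* if the field equations hold on $\Sigma$.

**Theorem 2.** *If $W\ne0$ on $\Sigma$, there is a smooth solution near $\Sigma$ that agrees with the datum to third order on $\Sigma$. It is locally unique up to diffeomorphisms, depends continuously on the datum in Sobolev norms, and respects the light cones of $g$.*

The rest of this section is the proof.

**Rewriting the action.** Put $h=e^{\xi}g$, $\zeta=\xi+\varphi$ and $s^A=(\xi,\zeta,\psi)$. In this section all curvatures and derivatives refer to $h$. Let $J=R/6$, and let $P_{\mu\nu}=\frac12(R_{\mu\nu}-Jh_{\mu\nu})$ be the Schouten tensor. Define

$$\mathcal X[s]=\Box s+2J-\tfrac12(\nabla s)^2,\qquad \mathcal X_A=\big(\mathcal X[\xi],\ \mathcal X[\zeta],\ \Box\psi-\nabla\zeta\cdot\nabla\psi\big).$$

The scalar curvature of $e^{-s}h$ is $3e^s\mathcal X[s]$. The coefficient of $2J$ in $\mathcal X_A$ is $\epsilon_A=(1,1,0)$.

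The transformation law of $Q$ gives $I[g,\varphi]=I[h,\zeta]-I[h,\xi]$. Integrating by parts and completing the square gives

$$I[h,s]=\mathcal A[s]+\int\!\sqrt{-h}\,\left(4J^2-\mathcal X[s]^2\right),$$

$$\mathcal A[s]=\int\!\sqrt{-h}\left[sE+2G^{\mu\nu}\nabla_\mu s\nabla_\nu s-(\nabla s)^2\Box s+\tfrac14(\nabla s)^4\right].$$

The functional $\mathcal A$ is the familiar dilaton action. It is of Horndeski type and has second order field equations [18].

The $\psi$ terms in (2.1) are $b/2$ times the derivative of $I[g,\varphi]$ in the direction $\psi$. Using also $F=E+8(P\cdot P-J^2)$, we obtain

$$S=S_2+\int\!\sqrt{-h}\left[8W(P\cdot P-J^2)+K^{AB}\mathcal X_A\mathcal X_B\right],\tag{4.1}$$

$$K^{AB}\mathcal X_A\mathcal X_B=\gamma\mathcal X_1^2-\tfrac{b'}2\mathcal X_2^2-b\,\mathcal X_2\mathcal X_3 .$$

The part $S_2$ collects the Einstein–Hilbert term, $\int\!\sqrt{-h}\,WE$, and the terms built from $\mathcal A$. Its field equations are of second order. The matrix $K$ is invertible, since $\det K=-\gamma b^2/4$.

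Next introduce auxiliary fields $k_{\mu\nu}$ and $X_A$, as is done for quadratic gravity in [19]. With $D=P-k$ and $d_A=\mathcal X_A-X_A$, set

$$S'=S-\int\!\sqrt{-h}\left[8W\left(D\cdot D-(\operatorname{tr}D)^2\right)+K^{AB}d_Ad_B\right].$$

Explicitly,

$$S'=S_2+\int\!\sqrt{-h}\left[8W\left(k^{\mu\nu}G_{\mu\nu}-k\cdot k+(\operatorname{tr}k)^2\right)+K^{AB}(2X_A\mathcal X_B-X_AX_B)\right].\tag{4.2}$$

The first form shows that $S'$ is equivalent to $S$. It also shows that $S'$ is invariant under diffeomorphisms and under the Weyl transformations

$$\delta h=\Omega h,\qquad \delta s^A=\epsilon_A\Omega,\qquad \delta k=-\tfrac12\nabla\nabla\Omega,\qquad\delta X_A=-\Omega X_A .\tag{4.3}$$

Call an expression *admissible*, and denote it by $\mathcal T$, if it contains at most second derivatives of $(h,s)$ and first derivatives of $(k,X)$. Define

$$V_\nu=\nabla^\mu k_{\mu\nu}-\nabla_\nu\operatorname{tr}k,\qquad \Theta=\tfrac23K^{AB}X_A\epsilon_B .$$

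The variational derivatives of (4.2) with respect to $k_{\mu\nu}$, $X_A$, $s^A$ and $h_{\mu\nu}$ are

$$\begin{aligned}
\mathcal K^{\mu\nu}&=16W\left(D^{\mu\nu}-h^{\mu\nu}\operatorname{tr}D\right),\qquad \mathcal L^A=2K^{AB}d_B,\qquad \mathcal S_A=2K^{AB}\Box X_B+\mathcal T,\\
\mathcal E^{\mu\nu}&=4W\left(-\Box k^{\mu\nu}+\nabla^\mu\nabla^\nu\operatorname{tr}k+2\nabla^{(\mu}V^{\nu)}-h^{\mu\nu}\nabla\!\cdot\!V\right)+(\nabla^\mu\nabla^\nu-h^{\mu\nu}\Box)\Theta+\mathcal T .
\end{aligned}\tag{4.4}$$

The displayed terms in $\mathcal E$ come from the linearized Einstein operator acting on $8Wk$, and from the term $\Theta R$ in (4.2).

**The gauge.** We fix the conformal frame by $\operatorname{tr}k=j$, where $j(s,X)$ is defined by

$$4Wj+\Theta=e^{-\xi}\left[4W(2-\xi)+\Theta_0\right],\qquad\Theta_0=\tfrac83\gamma .\tag{4.5}$$

The right side depends only on $s$. Hence $4W\nabla\nabla j+\nabla\nabla\Theta$ is admissible, which is the required cancellation.

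When $D=d=0$, condition (4.5) is a wave equation for $\xi$ in the physical metric:

$$\Box_g\xi-2\xi+\tfrac12(\nabla\xi)_g^2=\tfrac13(R_g-12)+\frac{\Theta_g-\Theta_0}{2W}.\tag{4.6}$$

Here $\Theta_g=e^\xi\Theta$ depends only on $(g,\varphi,\psi)$. So the gauge can always be reached locally. We fix the coordinates by

$$Z^\mu\equiv-\Box x^\mu-3\delta^\mu_0=0 .\tag{4.7}$$

The background (2.4), with $\xi=0$, satisfies both conditions.

**The reduced equations.** Write $k=q+\frac14jh$ with $q$ tracefree, and impose

$$\begin{aligned}
R_{\mu\nu}-\nabla_{(\mu}Z_{\nu)}&=2q_{\mu\nu}+\tfrac32jh_{\mu\nu},&\qquad \mathcal X_A-2\epsilon_A(J-j)&=X_A,\\
\left(\mathcal E^{\mu\nu}-8W\nabla^{(\mu}V^{\nu)}\right)_{\rm tracefree}&=0,&\mathcal S_A&=0 .
\end{aligned}\tag{4.8}$$

The first line consists of wave equations for $(h,s)$. Their sources contain first derivatives of $(h,s)$ and no derivatives of $(q,X)$. By (4.4) and (4.5), the second line reads $\Box q=\mathcal T$ and $\Box X=\mathcal T$. The source for $q$ is tracefree, so $q$ stays tracefree.

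Differentiate the first line once, and adjoin the first derivatives of $(h,s)$ to the unknowns. The result is a diagonal quasilinear system

$$h^{\mu\nu}\partial_\mu\partial_\nu U=f(t,x,U,\partial U).\tag{4.9}$$

For such systems, smooth data on a spacelike surface have a unique smooth local development. It depends continuously on the data in Sobolev norms and has the usual domain of dependence. It continues while $U$ and its first two derivatives remain bounded, $W$ stays away from zero, and the slices stay uniformly spacelike [20].

**Propagation of the gauge.** Take a solution of (4.8). The first line gives

$$D_{\mu\nu}=\tfrac12\nabla_{(\mu}Z_{\nu)}-\tfrac1{12}h_{\mu\nu}\nabla\!\cdot\!Z,\qquad d_A=2\epsilon_A\operatorname{tr}D .$$

The Bianchi identity says that $\nabla^\mu(D_{\mu\nu}-h_{\mu\nu}\operatorname{tr}D)=-V_\nu$. Therefore

$$\Box Z_\nu+R_\nu{}^\mu Z_\mu=-4V_\nu .\tag{4.10}$$

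Let $O(\cdot)$ denote terms linear and homogeneous in the listed quantities, with smooth coefficients. The Noether identity of (4.3), with $\mathcal S_A=0$, gives

$$\operatorname{tr}\mathcal E=\tfrac12\nabla_\mu\nabla_\nu\mathcal K^{\mu\nu}+X_A\mathcal L^A=-8W\,\nabla\!\cdot\!V+O(V,D).$$

Combining this with the tracefree equation in (4.8),

$$\mathcal E^{\mu\nu}=8W\nabla^{(\mu}V^{\nu)}-4Wh^{\mu\nu}\nabla\!\cdot\!V+h^{\mu\nu}\,O(V,D).\tag{4.11}$$

The Noether identity of diffeomorphisms is

$$2\nabla_\mu\mathcal E^\mu{}_\nu=\mathcal K^{\alpha\beta}\nabla_\nu k_{\alpha\beta}-2\nabla_\alpha(\mathcal K^{\alpha\beta}k_{\beta\nu})+\mathcal L^A\nabla_\nu X_A=O(V,D).$$

Inserting (4.11), the terms $\nabla_\nu\nabla\!\cdot\!V$ cancel, and we obtain

$$\Box V=O(V,\nabla V,D,\nabla D).\tag{4.12}$$

Equations (4.10) and (4.12), with the derivative of (4.10), form a linear homogeneous wave system for $(Z,\nabla Z,V)$. If $Z$, $V$ and their first derivatives vanish on $\Sigma$, they vanish throughout the domain of dependence. All the expressions (4.4) then vanish, and we have a solution of (2.1).

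**The data.** Put a given datum into the gauge (4.6)–(4.7). Take $\xi=\partial_t\xi=0$ on $\Sigma$, and let the new coordinates agree with the old ones to first order there. Set $k=P$ and $X=\mathcal X$. The datum then satisfies the first line of (4.8) near $\Sigma$, and the second line on $\Sigma$.

The solution of (4.8) with the same Cauchy data therefore agrees with it on $\Sigma$, to second order in $(q,X)$ and to fourth order in $(h,s)$. In particular $Z$, $V$ and their first derivatives vanish on $\Sigma$, which proves existence.

The Cauchy data of $U$ are smooth functions of the derivatives of the datum up to third order. Every solution can be put into the gauge, so uniqueness for (4.9) gives uniqueness for (2.1). Local solutions are patched in the usual way. ∎

## V. Cosmological Horizon Modes as Initial Data

A datum must satisfy four nonlinear constraints. We check that these do not exclude the horizon modes. On a ball in $\Sigma=\{t=0\}$, write

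$$ds^2=-dt^2+e^{2t}\Big(\delta_{ij}+\sum_{l=2}^4\frac{t^l}{l!}g^{(l)}_{ij}\Big)dx^idx^j .$$

Choose arbitrary small smooth values for the traces of $g^{(2)}$ and $g^{(3)}$. Do the same for $\delta\varphi$, $\psi$ and their first three time derivatives. This includes arbitrary Cauchy data for the two horizon mode amplitudes of [4].

The constraints are the $0\mu$ components of the metric equation. By the conservation identity they contain no fourth time derivatives. Linearize them about (2.4) in the tracefree parts $\hat g^{(2)},\hat g^{(3)}$.

The only fourth order terms in the metric equation come from $\nabla^\alpha\nabla^\beta(WC_{\mu\alpha\nu\beta})$ and from $(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)\Theta$. The second does not contribute here, because $\Theta$ and $\partial_t\Theta$ on $\Sigma$ have no linear dependence on $\hat g^{(2)},\hat g^{(3)}$. The electric Weyl tensor on $\Sigma$ is $-\frac14\hat g^{(2)}$. Rotational invariance and derivative counting then fix the linearized constraints, up to nonzero factors, to be

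$$W_0\,\partial^i\partial^j\hat g^{(2)}_{ij},\qquad W_0\,\partial^j\hat g^{(3)}_{ij}+c\,\partial^j\hat g^{(2)}_{ij},$$

for some constant $c$.

Take $\hat g^{(2)}$ and $\hat g^{(3)}$ to be the tracefree parts of $\partial_i\partial_jf$ and $\partial_{(i}f_{j)}$. The linearization is then triangular, with diagonal entries proportional to the bi-Laplacian and the Lamé operator. With Dirichlet conditions it is an isomorphism $H^{n+4}\times H^{n+2}\to H^n\times H^n$. The full constraints contain at most two derivatives of $g^{(2)}$ and one of $g^{(3)}$, so they act smoothly between these spaces for large $n$. The implicit function theorem and elliptic regularity give a small smooth solution.

The other eight equations are affine in $g^{(4)}$, $\partial_t^4\varphi$ and $\partial_t^4\psi$. Their coefficient matrix is invertible near the background, since $W_0\ne0$ and $\det K\ne0$. Solving them completes the datum. Every small smooth horizon mode therefore has an exact nonlinear completion.

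## VI. Nonlinear Response in de Sitter Space

We can now follow these solutions to infinite time. For $m^2>0$, let

$$\nu_*=\min\left\{1,\ \operatorname{Re}\left(\tfrac32-\sqrt{\tfrac94-m^2}\right)\right\}>0 .$$

For a datum on the ball $|\vec x|\le4$ at $t=0$, let $\delta$ be the sum of the $H^n$ norms of its deviation from (2.4) and of all derivatives of that deviation up to third order.

**Theorem 3.** *Let $W_0>0$, $m^2>0$ and $0<\nu<\nu_*$. There are $n$, $\delta_0>0$ and $C$ with the following property. Every datum with $\delta\le\delta_0$ has a smooth development on*

$$\mathcal D=\{t\ge0,\ |\vec x|\le2+2e^{-t}\}.$$

*In an orthonormal frame adapted to the slices,*

$$\sum_{l=0}^2\left|\nabla^l\left(R_{\mu\nu\alpha\beta}-g_{\mu\alpha}g_{\nu\beta}+g_{\mu\beta}g_{\nu\alpha}\right)\right|+|\nabla(\varphi-2t)|+|\nabla\psi|\le C\delta\,e^{-\nu t}.\tag{6.1}$$

*Causal geodesics that start in $|\vec x|\le\frac12$ are future complete.*

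The proof allows high derivatives to grow, and recovers decay of low derivatives by interpolation and ordinary differential equations. This strategy is borrowed from work on cosmological singularities [21].

*Proof.* Take components in the frame $e_0=\partial_t$, $e_i=e^{-t}\partial_i$, whose commutators have constant coefficients. Let $U$ now denote the deviation of the unknowns in (4.9) from the background, and put $w=(U,e_0U,e_iU)$. Then $\|w(0)\|_{H^n}\le C\delta$.

In this frame the equations have no explicit dependence on $(t,\vec x)$ except through $W$. After division of the $q$ equation by $W$, they are polynomial in $1/W$. They therefore take the symmetric hyperbolic form

$$A^0(w)\,\partial_tw+e^{-t}A^i(w)\,\partial_iw=B(t)\,w+O(w^2).\tag{6.2}$$

The matrix $B$ and all derivatives of the remainder are bounded uniformly in $t$, because $W\ge W_0/2$ for small $w$.

Suppose that on the part of $\mathcal D$ with $t<T$,

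$$\mathfrak a\equiv\sup\left(|w|+e^{-t}|\partial_xw|\right)\le\varepsilon ,$$

and that $\delta\le\varepsilon$. The lateral boundary of $\mathcal D$ is then spacelike, and by Sec. IV the full field equations hold inside. We shall show that $\mathfrak a\le C\delta$, with $C$ independent of $T$.

*High derivatives.* Commute (6.2) with up to $n$ spatial derivatives and form the usual energy on the balls of $\mathcal D$. Their radii lie between 2 and 4, so the Moser inequalities hold with uniform constants. The boundary flux has the favorable sign.

Since $B$ is independent of $\vec x$, it contributes a growth rate independent of $n$. All other terms contribute at most $C_n\varepsilon$. For $\varepsilon$ small depending on $n$, we obtain

$$\|w(t)\|_{H^n}\le C_n\delta\,e^{\kappa t},\qquad\kappa\text{ independent of }n .\tag{6.3}$$

*Interpolation.* Let $\vartheta=2/(n-\frac32)$, and fix $n$ so large that $\kappa\vartheta\le1-\nu$. The Gagliardo–Nirenberg inequality gives

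$$\|w(t)\|_{C^2}\le C\eta\,e^{(1-\nu)t},\qquad \eta\equiv\mathfrak a^{1-\vartheta}\delta^\vartheta\le\varepsilon .$$

Equation (6.2) expresses time derivatives of $w$ through spatial ones, and each $e_i$ carries a factor $e^{-t}$. So every frame derivative of $(h,s)$ of order at most four that contains at least one $e_i$ is

$$O(\eta\,e^{-\nu t}).\tag{6.4}$$

The pure time derivatives of these orders differ from their background values by $O(\varepsilon)$.

*Decay of the physical variables.* Fix a point $\vec x$, and regard $h$ and $s$ at that point as functions of $t$ alone. This defines a Bianchi I configuration. It satisfies the field equations, with the tracefree metric equation divided by $W$, up to errors of size (6.4). Let dots denote its proper time derivatives, and set

$$y=\left(\mathcal H-1,\ R-12,\ \dot R,\ \dot\varphi-2,\ \ddot\varphi,\ \dddot\varphi,\ \dot\psi,\ \ddot\psi,\ \dddot\psi,\ \sigma,\ \dot\sigma,\ \ddot\sigma\right),$$

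where $\sigma$ is now the shear matrix.

We use (2.3), the tracefree spatial metric equation, and the identity $R=6\dot{\mathcal H}+12\mathcal H^2+\operatorname{tr}\sigma^2$. No term has more than four derivatives in total, so the highest derivatives enter linearly. The equations thus form a first order system for $y$ whose linear part is (3.4). Since $|y|=O(\varepsilon)$ and $d\tau/dt=1+O(\varepsilon)$,

$$\partial_ty=\left[\mathsf A(t)+O(\varepsilon)\right]y+O(\eta\,e^{-\nu t}).$$

As $t\to\infty$ we have $1/W\to0$, and the shear operator divided by $W$ tends to $(\partial+1)(\partial+2)(\partial+3)$. So $\mathsf A(t)$ converges. The eigenvalues of its limit are $-1,-2,-3,-4$ and the roots of $\lambda^2+3\lambda+m^2$, and all have real part at most $-\nu_*$.

The propagator of $\mathsf A(t)$ is therefore bounded by $Ce^{-\nu'(t-t')}$ for any $\nu'<\nu_*$. Choosing $\nu'>\nu$ and $\varepsilon$ small, Gronwall's inequality gives

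$$|y|\le C(\delta+\eta)\,e^{-\nu t}.\tag{6.5}$$

*Decay of the gauge variables.* Write the working metric as

$$-N^2dt^2+h_{ij}(e^tdx^i+N^idt)(e^tdx^j+N^jdt).$$

Up to errors (6.4), the gauge conditions (4.6) and (4.7) read

$$\begin{aligned}
\ddot\xi+3\dot\xi+2\xi&=O(|y|)+O(\varepsilon|\dot\xi|),\\
\partial_tN&=3N^2\left[e^{-\xi/2}\left(\mathcal H+\tfrac12\dot\xi\right)-N\right],\\
\partial_tN^i&=(1-3N^2)N^i .
\end{aligned}$$

Their linear decay rates are $1,2$ for $\xi$, $3$ for $N-1$, and $2$ for $N^i$. Hence $\xi$, $\dot\xi$, $N-1$ and $N^i$ also obey the bound (6.5). Differentiating the gauge conditions gives the same bound for their time derivatives up to third order.

It follows that the time derivatives of $h_{ij}$, $\varphi-2t$ and $\psi$ obey (6.5) as well. These three quantities therefore stay within $C(\delta+\eta)$ of their background values.

*Closing the estimate.* Since $k=P$ and $X=\mathcal X$, every component of $w$ is a smooth function of frame derivatives of $(h,s)$ of order at most three. All of these have now been bounded, so

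$$\mathfrak a\le C\left(\delta+\mathfrak a^{1-\vartheta}\delta^\vartheta\right),\qquad\text{and hence}\qquad\mathfrak a\le C'\delta .$$

For $C'\delta_0<\varepsilon/2$ this improves the assumption, and the solution extends to all of $\mathcal D$. Now $\eta\le C\delta$. The estimate (6.1) follows from (6.4), (6.5) and the equation for $\partial_ty$.

Finally, a causal curve travels a comoving distance at most $1+O(\delta)$, so the geodesics in the statement remain in $\mathcal D$. Let $e$ be the energy of such a geodesic relative to the slices. The second fundamental form of the slices is positive and the gradient of the lapse is $O(\delta e^{-\nu t})$, so $de/dt\le C\delta e^{-\nu t}e$. Thus $e$ is bounded, and the affine parameter diverges with $t$. ∎

Together with Sec. III this gives a complete criterion. *For $\gamma$, $m^2$ and $W_0$ nonzero, the solution (2.4) is nonlinearly stable if and only if $m^2>0$ and $W_0>0$.* The linear solution (3.6) shows that the bound $\nu_*\le1$ cannot be relaxed.

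Because $W$ grows, its condition holds on every sufficiently late slice of (2.4). The condition on $m^2$ holds on the low curvature branch, $H^2<M^2/4|b'|$, when $\beta>|b'|/18$. On the high curvature branch it holds for the opposite inequality, which includes $\beta=0$. The theorem therefore also covers the stable version of anomaly-induced inflation [8,9].

The consequence for the vacuum energy is direct. The variation of $\alpha F+\beta R^2$ vanishes on de Sitter space and involves at most two derivatives of the curvature. The metric equation and (6.1) then give, with $H$ restored,

$$T^{(\rm anom)}_{\mu\nu}=6b'H^4g_{\mu\nu}+O(\delta\,e^{-\nu Ht}).\tag{6.6}$$

The region $\mathcal D$ contains the cosmological horizon of each geodesic observer in Theorem 3, together with a neighborhood on both sides. The divergent static mode of [4] is already singular on the initial slice. By (6.6), no such divergence can develop from small smooth data. The limiting vacuum energy is the root of the algebraic equation in (2.4), and it retains no memory of the horizon modes.

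These results have definite limits. The constants depend on the couplings, and (3.6) shows that the transient amplification can be enormous when $GH^2\ll1$. Large perturbations and the quantum fluctuations of $\varphi$ and $\psi$ are not treated.

The theorems also concern the action (2.1), which omits Weyl invariant nonlocal terms present in the exact theory [12]. Those terms may alter the growth of $W$, a possibility also raised in [13]. Theorem 1 is best read as locating where the anomaly action ceases to be predictive. Within that action, and in its stable regime, any dependence of the vacuum energy on conditions at the horizon must come from large or singular data, or from effects beyond the mean field equations.
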